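\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\geom}{\mathrm{geom}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Sn}{\mathfrak S_n}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Peripheral discreteness and dense images]{Cusped hyperbolic manifolds
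in $\PGL(n,\C)$: peripheral discreteness and generic density of the image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a cusped hyperbolic $3$-manifold and $n\geq 3$. Guilloux proved
that, near the geometric representation of $\pi_1(M)$ in $\PGL(n,\C)$, the
peripheral representations are discrete and faithful outside a real analytic
subvariety of codimension $\geq 1$. He asked whether the whole representation
is then discrete too.

We determine the exceptional set. Near the geometric representation it is, for
each cusp, a submanifold of codimension exactly $n-2$. The codimension is
still $n-2$ on a Zariski open subset of the geometric component of the
character variety.

We then answer the question in the negative: the representations whose image
is \emph{dense} in $\PGL(n,\C)$ form an open and dense subset of the entire
geometric component. Generic peripheral discreteness and generic density also
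hold on the component of any irreducible, locally rigid representation which
is regular unipotent on a longitude, unless a nontrivial peripheral element is
killed all along that component.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be an orientable hyperbolic $3$-manifold of finite volume with
$\nu\geq1$ cusps, and let $\Gamma=\pi_1(M)$. We fix one of its peripheral tori
$T$, and generators $l$ and $m$ of $\pi_1(T)\simeq\Z^2$. Any cusp may be
chosen, so our statements apply to each cusp in turn.

\begin{definition}
The \emph{peripheral representation} of a representation $\rho$ of $\Gamma$ is
its restriction to $\pi_1(T)$.
\end{definition}

In $\PGL(2,\C)$, the small deformations of the hyperbolic holonomy were
described by Thurston \cite{Th} and Neumann--Zagier \cite{NZ}. Once the cusp
group stops being parabolic, it lies in a copy of $\C^*$, which contains no
discrete $\Z^2$. So a generic deformation is not discrete, and this is already
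visible in the cusp.

Suppose from now on that $n\geq 3$. Composing the holonomy with the
irreducible representation $r_n:\PGL(2,\C)\to\PGL(n,\C)$ gives the
\emph{geometric representation} $\rho_\geom$. By Menal-Ferrer and Porti
\cite{MFP}, it is a smooth point of the character variety, where the dimension
is $(n-1)\nu$. The irreducible component containing it is the \emph{geometric
component}. Guilloux \cite[Theorem 2]{Gu} discovered that the obstruction in
the cusp disappears: near $\rho_\geom$, the peripheral representation is
discrete and faithful outside a real analytic subvariety of codimension at
least $1$. He asked whether, near $\rho_\geom$, peripheral discreteness is
equivalent to discreteness of the whole representation. He also suggested, at
the end of his paper, that peripheral discreteness should be generic around
other locally rigid representations with regular unipotent peripheral holonomy
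exactly when this holonomy is faithful.

Later work has shown that discreteness can survive a deformation of the cusps
in higher rank. Under a cohomological hypothesis, Ballas, Danciger and Lee
\cite{BDL} found discrete and faithful deformations in $\PGL(4,\R)$ with
diagonalizable cusp groups. Weisman \cite{We1,We2} proved general stability
and Dehn filling theorems, under dynamical hypotheses on the deformed
peripheral subgroups. To our knowledge, Guilloux's bound has not been improved
and his question has remained open.

We prove two theorems. Theorem \ref{th:codim} identifies the set where the
peripheral representation fails to be discrete and faithful. Its codimension
is exactly $n-2$, both near $\rho_\geom$ and on a Zariski open subset of the
geometric component. Theorem \ref{th:dense} shows that the whole group behaves
in the opposite way: its image is dense in $\PGL(n,\C)$ on an open and dense
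subset of the geometric component. In particular the answer to Guilloux's
question is negative for every $M$ and every $n\geq3$. This second theorem
applies to other components as well, and gives the ``if'' half of his final
suggestion, with local rigidity understood as in definition \ref{def:adm}.

The idea behind the density is the following. A rank two subgroup of the
diagonal group crosses every wall of the Weyl chambers. We pick $n-1$ long
peripheral elements, each close to a wall of a different type, and form one
word out of them. Each coefficient of the characteristic polynomial of this
word then has exactly two leading terms. There are $n-1$ coefficients and the
cusp provides $n-1$ parameters, which is just enough to cancel all the leading
terms at once. A tiny deformation thus makes the word elliptic.

In $\PGL(2,\C)$, creating elliptic elements in an unstable holomorphic family
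is a classical argument, see Sullivan \cite{Su} and Deroin--Dujardin
\cite{DD}. There a single trace has to be controlled. In higher rank,
Martin-Baillon \cite{MB} studied the loss of proximality in holomorphic
families. Loss of proximality does not by itself prevent discreteness, which
is why we need to control all the eigenvalues of a single element.

\section{Peripheral representations}

The geometric representation and its deformations lift to $\SL(n,\C)$. We fix
a lift of $\rho_\geom$ and work in the character variety $\chi$ of $\Gamma$ in
$\SL(n,\C)$. As $\Gamma$ is torsion free, a representation of $\Gamma$ or of
$\pi_1(T)$ is discrete, faithful or of dense image in $\SL(n,\C)$ if and only
if it is so in $\PGL(n,\C)$. Topological terms refer to the usual topology
unless preceded by ``Zariski''.

\subsection{Local rigidity}

The irreducible classes form a Zariski open subset of $\chi$, over which
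$\Hom(\Gamma,\SL(n,\C))\to\chi$ is a principal $\PGL(n,\C)$-bundle \cite{LM}.
So near an irreducible class we may choose representatives $\rho$ depending
holomorphically on $[\rho]$.

For $A\in\SL(n,\C)$ let $\sigma_r(A)=\tr\Lambda^rA$. For $\gamma\in\Gamma$,
the characteristic polynomial of $\rho(\gamma)$ is recorded by the map
$$\sigma^\gamma:\chi\to\C^{n-1},\qquad
[\rho]\mapsto\big(\sigma_r(\rho(\gamma))\big)_{1\leq r\leq n-1}.$$

\begin{theorem}[Menal-Ferrer and Porti {\cite[Theorem 1.1]{MFP}}]\label{th:mfp}
Let $\gamma_1,\ldots,\gamma_\nu$ be nontrivial peripheral elements, one in
each cusp. Then
$(\sigma^{\gamma_1},\ldots,\sigma^{\gamma_\nu}):\chi\to\C^{(n-1)\nu}$ is a
local biholomorphism at $[\rho_\geom]$.
\end{theorem}

We isolate the properties of $\rho_\geom$ that most of our arguments use.

\begin{definition}\label{def:adm}
A representation $\rho_0$ is \emph{admissible} if it is irreducible,
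$\rho_0(l)$ has a single Jordan block, and $[\rho_0]$ is a smooth point of
$\chi$ at which $\sigma^l$ is a submersion.
\end{definition}

By theorem \ref{th:mfp}, $\rho_\geom$ is admissible. We fix an admissible
$\rho_0$ and denote by $Y$ the irreducible component of $\chi$ containing
$[\rho_0]$. For $\rho_0=\rho_\geom$ we write $Y_\geom$.

\subsection{A ramified covering near $\rho_0$}\label{ss:local}

The matrix $\rho_0(m)$ commutes with $\rho_0(l)$, so it is a polynomial in
$\rho_0(l)$. Each of the two therefore has a single eigenvalue, which is an
$n$-th root of unity. Call them $\varepsilon_l$ and $\varepsilon_m$. For
$\rho$ near $\rho_0$, the principal logarithms
$$U=\log(\varepsilon_l^{-1}\rho(l)),\qquad V=\log(\varepsilon_m^{-1}\rho(m))$$
are commuting traceless matrices.

Let $\fh=\{u\in\C^n:\sum u_j=0\}$ and $b=\dim Y-(n-1)$. Complete $\sigma^l$
into a chart at $[\rho_0]$ by coordinates $t\in\C^b$ vanishing there. The
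exponential is a local biholomorphism commuting with the symmetric group
$\Sn$. Hence the eigenvalues $u=(u_1,\ldots,u_n)$ of $U$, together with $t$,
identify a neighbourhood $\cU$ of $[\rho_0]$ with $\cU'/\Sn$, where $\cU'$ is
a ball centred at $0$ in $\fh\times\C^b$. We take it so small that on $\cU$
the representations are irreducible and $U$ has a cyclic vector.

The next fact is essentially \cite[Proposition 1]{Gu}. We include a short
proof.

\begin{fact}\label{f:tau}
We have $V=R(U)$, for a polynomial $R$ whose coefficients are holomorphic on
$\cU$. The eigenvalues $v_j=R(u_j)$ of $V$ define a holomorphic map
$v:\cU'\to\fh$, and
$$v_i-v_j=\tau_{ij}\,(u_i-u_j),$$
where $\tau_{ij}$ is holomorphic and equals $R'(u_i)$ when $u_i=u_j$. All the
$\tau_{ij}$ take the same value $\mu$ at the origin, where $dv=\mu\,du$. If
$\rho_0=\rho_\geom$, then $\mu\notin\R$.
\end{fact}

\begin{proof}
As $U$ has a cyclic vector, $1,U,\ldots,U^{n-1}$ is a basis of its commutant.
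This gives $R$. Take for $\tau_{ij}$ the divided difference
$(R(u_i)-R(u_j))/(u_i-u_j)$, which is a polynomial in $u_i$, $u_j$ and the
coefficients of $R$. At the origin it equals $\mu=R'(0)$. Finally, in the
hyperbolic structure $l$ and $m$ act on $\C$ as translations by $1$ and by a
non-real number $\mu_0$. So at $\rho_\geom$ we have $V=\mu_0U$ and
$\mu=\mu_0$.
\end{proof}

\subsection{Ordering the eigenvalues on the whole component}

Let $Y^\circ\subset Y$ be the set of smooth points $[\rho]$ at which $\rho$ is
irreducible, $\sigma^l$ is a submersion and $\rho(l)$ has $n$ distinct
eigenvalues. It is Zariski open and nonempty, hence connected and dense in
$Y$. Ordering the eigenlines of $\rho(l)$ defines an unramified algebraic
covering $Y'\to Y^\circ$ with group $\Sn$.

The smooth variety $Y'$ is connected, hence irreducible. Indeed, its part
above $\cU\cap Y^\circ$ is the complement in $\cU'$ of the hyperplanes
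$u_i=u_j$, which is connected and contains a whole fibre.

Let $\lambda_j$ and $\kappa_j$ be the eigenvalues of $\rho(l)$ and $\rho(m)$
on the $j$-th eigenline. They are invertible regular functions on $Y'$. As in
\cite{Gu}, put $L_k=\lambda_{k+1}/\lambda_k$, $M_k=\kappa_{k+1}/\kappa_k$ and
$$\Hol=(L_k,M_k)_{1\leq k\leq n-1}:Y'\to(\C^*)^{2(n-1)}.$$
We attach to each point of $Y'$ a configuration of $n$ points in the plane:
$$a_j=(\log|\lambda_j|,\log|\kappa_j|)\in\R^2,\qquad a_1+\cdots+a_n=0.$$
In $\cU'$ we have $a_j=(\Re u_j,\Re v_j)$. We write
$\langle\cdot,\cdot\rangle$ for the standard bilinear form on $\R^2$ or
$\C^2$. The eigenvalues of $\rho(l^pm^q)$ have moduli
$\exp\langle(p,q),a_j\rangle$.

\subsection{Peripheral discreteness and density}

We can now state our results.

\begin{theorem}\label{th:codim}
Let $n\geq3$, and let $\cD\subset Y_\geom$ be the set of irreducible classes
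whose peripheral representation is non-discrete or non-faithful.
\begin{enumerate}
\item For a small neighbourhood $\cU$ of $[\rho_\geom]$, the set $\cD\cap\cU$
consists exactly of the classes for which $\rho(l)$ has distinct eigenvalues
and $a_1,\ldots,a_n$ are collinear. It is a locally closed real analytic
submanifold of real codimension $n-2$, with $[\rho_\geom]$ in its closure.
\item The points of $\cD\cap\cU$ with discrete peripheral image lie in a
countable union of submanifolds of $\cU$ of real codimension $2(n-1)$. So the
peripheral image is non-discrete at almost every point of $\cD\cap\cU$.
\item There is a nonempty Zariski open subset of $Y_\geom$ in which $\cD$ is a
closed real analytic subset of real codimension $n-2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:dense}
Let $n\geq3$, let $\rho_0$ be admissible and let $Y$ be its component. Exactly
one of the following holds.
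\begin{itemize}
\item[(a)] Some nontrivial element of $\pi_1(T)$ lies in the kernel of every
irreducible representation of $Y$.
\item[(b)] The peripheral representation is discrete and faithful on the
complement in $Y^\circ$ of a nowhere dense closed real analytic subset.
\end{itemize}
In particular {\rm(b)} holds if $\rho_0$ is faithful on $\pi_1(T)$. In case
{\rm(b)} we have moreover:
\begin{enumerate}
\item for every $c\in\C^{n-1}$, the classes satisfying $\sigma^\gamma[\rho]=c$
for some $\gamma\neq1$ are dense in $Y$;
\item the representations with dense image in $\PGL(n,\C)$ form an open and
dense subset of $Y$;
\item the non-faithful representations are dense in $Y$.
\end{enumerate}
\end{theorem}

As $\rho_\geom$ is faithful, case (b) holds on $Y_\geom$ for each cusp.
Intersecting finitely many open dense sets, we get the answer to Guilloux's
question.

\begin{corollary}\label{cor}
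For $n\geq3$, there is an open and dense subset of the geometric component on
which all the cusp groups are discretely and faithfully represented, while the
image of $\pi_1(M)$ is dense in $\PGL(n,\C)$. In particular the discrete
representations are nowhere dense in this component.
\end{corollary}

Both theorems use the following criterion, whose ``if'' part is
\cite[Fact 3]{Gu}.

\begin{fact}\label{f:crit}
Suppose that $\rho(l)$ has distinct eigenvalues. The peripheral representation
is discrete and faithful if and only if $a_1,\ldots,a_n$ span $\R^2$.
\end{fact}

\begin{proof}
It is discrete and faithful if and only if each compact subset of $\SL(n,\C)$
contains $\rho(l^pm^q)$ for only finitely many $(p,q)$. These matrices are
simultaneously diagonal. If the $a_j$ span $\R^2$, then
$\max_j|\langle(p,q),a_j\rangle|$ tends to infinity with $(p,q)$. Otherwise
some $\theta\neq0$ is orthogonal to all the $a_j$, and the infinitely many
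integer points within distance $1$ of $\R\theta$ have bounded images.
\end{proof}

Since their sum is zero, the $a_j$ fail to span exactly when they are
collinear.

\section{Complex logarithms and their real parts}

\subsection{Proof of the dichotomy}

We first show that the $a_j$ satisfy no identity, unless we are in case (a).
The next lemma is a variant of the classical monodromy argument for the
algebraic independence of logarithms.

\begin{lemma}\label{l:log}
Let $f_1,\ldots,f_N$ be invertible regular functions on a smooth irreducible
complex algebraic variety $Z$. Suppose that no monomial
$f^\alpha=\prod f_i^{\alpha_i}$ with $\alpha\in\Z^N\setminus\{0\}$ is
constant. Let $Q(z;X_1,\ldots,X_N)$ be a nonzero polynomial in the $X_i$ whose
coefficients are holomorphic $q$-forms on $Z$, for some $q\geq0$. Then the
zero set of
$$z\mapsto Q\big(z;\log|f_1(z)|,\ldots,\log|f_N(z)|\big)$$
is nowhere dense in $Z$.
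\end{lemma}

\begin{proof}
Let $\varphi=(\log f_i)_i$, a holomorphic map from the universal cover
$\tilde Z$ to $\C^N$. Deck transformations translate $\varphi$ by the elements
of $2\pi i\Lambda$, for a subgroup $\Lambda$ of $\Z^N$.

This subgroup has rank $N$. Otherwise some $f^\alpha$ with $\alpha\neq0$ has
winding number zero along every loop of $Z$. But $f^\alpha$ is nonconstant on
some smooth algebraic curve mapping to $Z$. It then has a zero at a puncture
of this curve, and winds nontrivially around it.

If the lemma fails, our form vanishes identically, being real analytic. The
expression $Q\big(z;\frac12(\varphi(z)+\overline{\varphi(z')})\big)$ on
$\tilde Z\times\tilde Z$ is holomorphic in $z$, antiholomorphic in $z'$ and
zero on the diagonal. Hence it is zero everywhere. Fix $z$ and let $z'$ run
through the orbit of $z$ under deck transformations. The polynomial
$Q(z;\cdot)$ vanishes on a translate of $\pi i\Lambda$, which is Zariski dense
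in $\C^N$. So $Q(z;\cdot)=0$ for all $z$, a contradiction.
\end{proof}

\begin{lemma}\label{l:mono}
If a nontrivial monomial in the $L_k$ and $M_k$ is constant on $Y'$, then case
{\rm(a)} of theorem \ref{th:dense} holds.
\end{lemma}

\begin{proof}
Write this monomial as $\prod\lambda_j^{\alpha_j}\kappa_j^{\beta_j}$, with
$\sum\alpha_j=\sum\beta_j=0$ and $(\alpha,\beta)\neq0$. There are indices
$i,j$ such that $(p,q)=(\alpha_i-\alpha_j,\beta_i-\beta_j)$ is not zero.
Dividing the monomial by its image under the transposition $(i\,j)$, we see
that $(\lambda_i/\lambda_j)^p(\kappa_i/\kappa_j)^q$ is constant on $Y'$.
Letting $[\rho]$ tend to $[\rho_0]$ shows that the constant is $1$. By the
action of $\Sn$, the same is true for every pair of indices. So $\rho(l^pm^q)$
is scalar and $\rho(l^{np}m^{nq})=1$ on $Y^\circ$. By continuity this holds at
every irreducible class of $Y$.
\end{proof}

Cases (a) and (b) clearly exclude each other. If (a) fails, lemma \ref{l:mono}
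allows us to apply lemma \ref{l:log} to the functions $L_k,M_k$ on $Y'$. Since
$a_{k+1}-a_k=(\log|L_k|,\log|M_k|)$, the function $\det(a_2-a_1,a_3-a_2)$ is
not identically zero. So the real analytic function
$\sum_{i,j}\det(a_i,a_j)^2$, which is well defined on the connected manifold
$Y^\circ$, is not identically zero either. By fact \ref{f:crit}, (b) holds.
This proves the dichotomy in theorem \ref{th:dense}.

\subsection{The exceptional set near $[\rho_\geom]$}\label{ss:near}

We prove parts (1) and (2) of theorem \ref{th:codim}. Here
$\rho_0=\rho_\geom$. For $\theta=(x,y)$ in the unit circle $\mathbf S^1$, the
differential at the origin of $xu+yv:\cU'\to\fh$ is $(x+y\mu)\,du$, and
$x+y\mu\neq0$ because $\mu\notin\R$. Shrinking $\cU'$, we may assume that all
these maps are submersions on $\cU'$ and that no $\tau_{ij}$ takes a real
value.

Consider first a point where $u_i=u_j$ for some $i\neq j$. As $U$ has a cyclic
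vector, it preserves a plane on which it acts as $u_i+J$, with $J\neq0$ and
$J^2=0$. By fact \ref{f:tau}, $V$ acts on this plane as $v_i+\tau_{ij}J$. So
$\rho(l^pm^q)$ acts on it as a scalar multiple of
$$1+(p+q\tau_{ij})J.$$
If $\rho(l^pm^q)$ stays in a compact subset of $\SL(n,\C)$, the scalar is
bounded away from $0$, so $p+q\tau_{ij}$ is bounded. As $\tau_{ij}\notin\R$,
this leaves finitely many $(p,q)$. Hence the point is not in $\cD$. With fact
\ref{f:crit}, this gives the announced description of $\cD\cap\cU$.

Let $\cU''\subset\cU'$ be the set where the $u_j$ are distinct, and let
$\cD'\subset\cU''$ be the preimage of $\cD$. It is the projection of
$$S=\{(z,\theta)\in\cU''\times\mathbf S^1:\Re(xu(z)+yv(z))=0\},$$
which is a real analytic submanifold of codimension $n-1$. At no point of
$\cU''$ do all the $a_j$ vanish: otherwise $u_1-u_2\neq0$ and
$\tau_{12}(u_1-u_2)$ would both be purely imaginary. So near a point of $\cD'$
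some $a_j$ is nonzero, and on $S$ the vector $\theta$ is one of the two unit
normals to $a_j(z)$. These are real analytic functions of $z$. Hence the
projection embeds $S/\{\pm1\}$ in $\cU''$, and $\cD'$ is a submanifold of
codimension $n-2$. As $\Sn$ acts freely on $\cU''$, so is $\cD\cap\cU$.

Taking $\theta=(1,0)$, we see that $\cD'$ contains
\begin{equation}\label{eq:real}
\{(u,t)\in\cU'':\Re u=0\}.
\end{equation}
So it accumulates at the origin, and (1) is proved.

If a point of $\cD\cap\cU$ has discrete peripheral image, then its peripheral
representation is not faithful. So $pu+qv\in(2\pi i\Z)^n$ for some nonzero
$(p,q)\in\Z^2$. Each map $pu+qv:\cU'\to\fh$ is a submersion, and (2) follows,
because $2(n-1)>n-2$.

\begin{remark}
The subvariety used in \cite{Gu} is the set of all points of $\cU'$ where the
$a_j$ are collinear. It is the projection of the submanifold of
$\cU'\times\mathbf S^1$ defined by the equations of $S$, so it too has
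codimension $n-2$. The direction $\theta$ is the analogue of the slope of
Thurston's generalized Dehn filling coefficients.
\end{remark}

\subsection{The exceptional set in the geometric component}

We now prove part (3) of theorem \ref{th:codim}. Far from $[\rho_\geom]$, the
maps used above need not be submersions. It will be enough to bound the
dimension of their fibres, which we do with the following result.

\begin{theorem}[Ax {\cite[Theorem 3]{Ax}}]\label{th:ax}
Let $\varphi_1,\ldots,\varphi_N$ be holomorphic functions on a connected
complex manifold, spanning a $\Q$-vector space of dimension $h$ modulo the
constants. Then the transcendence degree over $\C$ of
$\C(\varphi_1,\ldots,\varphi_N,e^{\varphi_1},\ldots,e^{\varphi_N})$ is at
least $h$ plus the generic rank of the map $(\varphi_1,\ldots,\varphi_N)$.
\end{theorem}

Our use of it is modelled on the theory of anomalous subvarieties of Bombieri,
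Masser and Zannier \cite{BMZ}. For $n=2$, anomalous subvarieties of holonomy
varieties have been studied by Jeon \cite{Je}.

Let $\mathbf G=(\C^*)^{2(n-1)}$, with coordinates $L_k,M_k$. Let $W$ be the
smooth locus of the Zariski closure of $\Hol(Y')$, and let $d=\dim W$. Put
$\Theta=\{(x,y)\in\C^2:x+y\mu\neq0\}$, a Zariski open set which contains
$\mathbf S^1$. For $\theta=(x,y)\in\Theta$, the map
$$f_\theta=(x\log L_k+y\log M_k)_{1\leq k\leq n-1}$$
is locally defined on $W$, up to an additive constant. Its differential is
algebraic. By fact \ref{f:tau}, $f_\theta\circ\Hol$ has rank $n-1$ near
$[\rho_\geom]$, so $f_\theta$ has rank $n-1$ at a general point of $W$. Let
$E\subset W\times\Theta$ be the set of pairs $(w,\theta)$ such that the fibre
of $f_\theta$ through $w$ has complex dimension $>d-(n-1)$ at $w$.

\begin{lemma}\label{l:fibres}
The projection of $E$ to $W$ is not Zariski dense.
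\end{lemma}

\begin{proof}
For a subtorus $H$ of $\mathbf G$, let $\delta_H$ be the dimension of
$W\cap wH$ at a general point $w\in W$. By semicontinuity of the fibre
dimension of $W\to\mathbf G/H$, the set
$$W_H=\{w\in W:\dim_w(W\cap wH)>\delta_H\}$$
is a proper Zariski closed subset of $W$. We first show that the projection of
$E$ lies in the countable union of the $W_H$.

Let $(w,\theta)\in E$. In a small neighbourhood of $w$, choose an irreducible
component $C$ of the fibre of $f_\theta$, with $w\in C$ and $\dim C>d-(n-1)$.
Let $H$ be the smallest subtorus such that $C\subset wH$. Let $h=\dim H$, and
let $k$ be the rank of $f_\theta$, seen as a linear map, on the Lie algebra of
$H$. On the regular part of $C$, the logarithms of the coordinates span a
$\Q$-vector space of dimension $h$ modulo the constants. They define an
immersion into an affine space of dimension $h-k$. Their exponentials take
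values in the Zariski closure of $C$, whose dimension is at most
$\dim_w(W\cap wH)$. Theorem \ref{th:ax} gives
$(h-k)+\dim_w(W\cap wH)\geq h+\dim C$, and so
$$\dim_w(W\cap wH)>k+d-(n-1).$$
On the other hand, at a general point $w'$ of $W$, the kernel of $df_\theta$
has dimension $d-(n-1)$, and $df_\theta$ has rank at most $k$ on the tangent
space of $W\cap w'H$. Thus $\delta_H\leq k+d-(n-1)$, and $w\in W_H$.

Next we show that $E$ is Zariski closed in $W\times\Theta$. Let
$(A,\mathfrak m)$ be the quotient of the analytic local ring of $W$ at $w$ by
the components of $f_\theta-f_\theta(w)$. For an integer $\delta\geq0$, we
have $\dim A\geq\delta$ if and only if
\begin{equation}\label{eq:HS}
\dim_\C A/\mathfrak m^{j+1}\geq\binom{j+\delta}{\delta}
\quad\text{for all }j\geq0.
\end{equation}
Indeed, the left-hand side is $O(j^{\dim A})$, and by Noether normalization
the graded ring of $A$ contains a polynomial ring in $\dim A$ elements of
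degree one. Now cover $W$ by Zariski open sets with \'etale coordinates. The
left-hand side of \eqref{eq:HS} is the corank of a matrix whose nonzero
entries are Taylor coefficients of $f_\theta$ of orders $1$ to $j$. These are
regular functions of $(w,\theta)$, as $df_\theta$ is algebraic. So each
inequality \eqref{eq:HS} is a Zariski closed condition, and $E$ is Zariski
closed.

The projection of $E$ is therefore constructible. By the first part and
Baire's theorem it has empty interior, so it is not Zariski dense.
\end{proof}

Let $W^\circ\subset W$ be a nonempty Zariski open set disjoint from the
projection of $E$. Consider the real analytic set
$$\Sigma=\{(w,\theta)\in W^\circ\times\mathbf S^1:\Re f_\theta(w)=0\}.$$
Locally, $(w,\theta)\mapsto(\theta,f_\theta(w))$ maps $\Sigma$ to
$\mathbf S^1\times(i\R)^{n-1}$, with fibres of real dimension at most
$2d-2(n-1)$. Hence
$$\dim_\R\Sigma\leq n+2d-2(n-1)=2d-(n-2).$$
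The projection of $\Sigma$ is the subset of $W^\circ$ where the vectors
$(\log|L_k|,\log|M_k|)$ do not span $\R^2$. This closed real analytic subset
thus has codimension at least $n-2$.

By generic smoothness, $\Hol$ restricts to a submersion from a nonempty
Zariski open subset of $Y'$ to $W^\circ$. Intersecting the translates of this
subset under $\Sn$, we may assume that it is the preimage of a Zariski open
set $Y^{\circ\circ}\subset Y^\circ$. By fact \ref{f:crit},
$\cD\cap Y^{\circ\circ}$ is a closed real analytic subset of codimension at
least $n-2$. Finally, no nonzero holomorphic function on $\cU'$ vanishes on
the set \eqref{eq:real}. So $Y^{\circ\circ}$ meets $\cD\cap\cU$, and by part
(1) the codimension equals $n-2$. Theorem \ref{th:codim} is proved.

\section{Density of the whole representation}

In this section $\rho_0$ is any admissible representation for which case (b)
holds. Then (a) fails, so lemma \ref{l:log} applies to the functions $L_k,M_k$
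on $Y'$. From now on $w_j=(u_j,v_j)$ denotes a local determination of
$(\log\lambda_j,\log\kappa_j)$ on $Y'$. This agrees with section
\ref{ss:local} up to imaginary constants. We have $a_j=\Re w_j$, and the forms
$du_j$, $dv_j$ are globally defined.

\subsection{Points in general position}

For $i\neq j$, define on $Y'$ the $(1,0)$-form
$$\omega_{ij}=\Re(v_j-v_i)\,d(u_j-u_i)-\Re(u_j-u_i)\,d(v_j-v_i).$$
We say that a point of $Y'$, lying above $[\rho]$, is \emph{in general
position} if at this point:
\begin{itemize}
\item[(G1)] the vectors $a_i-a_j$, $i<j$, are pairwise linearly independent;
\item[(G2)] for each $i$, the $n-1$ forms $\omega_{ij}$, $j\neq i$, are
linearly independent over $\C$;
\item[(G3)] there is $g\in\Gamma$ such that, in a basis of eigenvectors of
$\rho(l)$, all the minors of $\rho(g)$ are nonzero.
\end{itemize}

\begin{lemma}\label{l:gen}
The points in general position at which $\rho(\Gamma)$ is Zariski dense in
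$\SL(n,\C)$ are dense in $Y'$.
\end{lemma}

\begin{proof}
For distinct pairs $\{i,j\}$ and $\{i',j'\}$, the determinant of $a_i-a_j$ and
$a_{i'}-a_{j'}$ is a nonzero polynomial in the $\log|L_k|$ and $\log|M_k|$. By
lemma \ref{l:log}, (G1) holds on an open dense set.

Fix $i$. The quantities $\Re(u_j-u_i)$ and $\Re(v_j-v_i)$, $j\neq i$, are
obtained from the $\log|L_k|$ and $\log|M_k|$ by an invertible linear change
of variables. The form $\bigwedge_{j\neq i}\omega_{ij}$ is a polynomial in
them, whose coefficients are holomorphic $(n-1)$-forms. The coefficient of
$\prod_{j\neq i}\Re(v_j-v_i)$ is $\bigwedge_{j\neq i}d(u_j-u_i)$, which is not
zero because $\sigma^l$ is a submersion. By lemma \ref{l:log}, (G2) holds on
an open dense set.

Zariski density implies (G3). By Baire's theorem, it remains to show that it
holds outside a countable union of proper subvarieties of $Y'$.

Let $\Gamma'$ be a normal subgroup of finite index in $\Gamma$. The
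restriction of $\rho_0$ to $\Gamma'$ is semisimple, by Clifford's theorem. Its
image contains a nontrivial power of $\rho_0(l)$, which has a single Jordan
block. So this restriction is irreducible. Irreducibility is a Zariski open
condition, and there are countably many $\Gamma'$. Moreover
$(\lambda_1,\ldots,\lambda_{n-1})$ is a submersion on $Y'$. So, outside
countably many proper subvarieties, $\rho$ is irreducible on every $\Gamma'$,
and $\lambda_1,\ldots,\lambda_{n-1}$ are multiplicatively independent.

At such a point, the identity component of the Zariski closure of
$\rho(\Gamma)$ acts irreducibly and contains the diagonal torus. Its Lie
algebra $\mathfrak k$ is thus spanned by the traceless diagonal matrices and
by some elementary matrices $E_{ij}$. For each $j$, the span of the basis
vector $e_j$ and of the $e_i$ with $E_{ij}\in\mathfrak k$ is
$\mathfrak k$-invariant, since $[E_{ki},E_{ij}]=E_{kj}$ for $k\neq j$. So this
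span is $\C^n$, and $\mathfrak k=\mathfrak{sl}(n,\C)$.
\end{proof}

\subsection{Prescribing a characteristic polynomial}

The following proposition is the main step towards theorem \ref{th:dense}.

\begin{proposition}\label{p:key}
Let $z_0\in Y'$ be in general position and let $c\in\C^{n-1}$. Every
neighbourhood of $z_0$ contains a point at which $\sigma^\gamma=c$ for some
$\gamma\in\Gamma\setminus\{1\}$.
\end{proposition}

\begin{proof}
In this proof the $a_j$ and $\omega_{ij}$ are evaluated at $z_0$. For
$I\subset\{1,\ldots,n\}$ we write $a_I=\sum_{j\in I}a_j$ and
$w_I=\sum_{j\in I}w_j$.

\smallskip
\emph{Choice of $n-1$ directions.} We may renumber the eigenlines. Let $a_n$
be a vertex of the convex hull of the $a_j$. The vectors $a_j-a_n$, $j<n$, lie
in an open half-plane, and by (G1) no two of them are parallel. Number them so
that $\det(a_j-a_n,a_k-a_n)>0$ for $j<k<n$. For $1\leq k\leq n-1$, define
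$\theta_k\in\R^2$ by
$$\langle\theta_k,\cdot\rangle=\det(\,\cdot\,,a_k-a_n).$$
Then $\omega_{nk}=\langle\theta_k,d(w_k-w_n)\rangle$ at $z_0$. The number
$\langle\theta_k,a_j-a_n\rangle$ is positive for $j<k$, zero for $j=k$ and
negative for $k<j<n$. So, when the $n$ numbers $\langle\theta_k,a_j\rangle$
are listed in decreasing order, those of indices $k$ and $n$ are tied in
positions $k$ and $k+1$. By (G1) there is no other tie.

Let $1\leq r\leq n-1$, and consider the function
$I\mapsto\langle\theta_k,a_I\rangle$ on subsets with $r$ elements.
\begin{itemize}
\item If $k\neq r$, it attains its maximum at a single subset $I_{k,r}$.
\item If $k=r$, it attains its maximum at exactly two subsets, namely
$I_{r,r}=\{1,\ldots,r-1,n\}$ and $I'_r=\{1,\ldots,r\}$.
\item In both cases the maximum is positive. Indeed, the numbers
$\langle\theta_k,a_j\rangle$ have sum zero, and they are not all equal since
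$n\geq3$.
\end{itemize}

\smallskip
\emph{The words and the parameters.} For each integer $N\geq1$, choose
$\xi_{k,N}=(p,q)\in\Z^2$ within distance $1$ of $N\theta_k$, and put
$h_{k,N}=l^pm^q$. With $g$ given by (G3), let
$$\gamma_N=h_{1,N}\,g\,h_{2,N}\,g\cdots h_{n-1,N}\,g.$$
By (G2), there is a holomorphic map $s\mapsto z(s)$ from a neighbourhood of
$0$ in $\C^{n-1}$ to $Y'$, such that $z(0)=z_0$ and
\begin{equation}\label{eq:slice}
\omega_{nk}\big(dz(0)\,s\big)=s_k\qquad(1\leq k\leq n-1).
\end{equation}
We regard the $w_j$ as functions of $s$. Choose representatives $\rho_s$,
holomorphic in $s$, such that $\rho_s(l)$ and $\rho_s(m)$ are diagonal with
entries $e^{u_j(s)}$ and $e^{v_j(s)}$. Let $g_{I,J}(s)$ be the minor of
$\rho_s(g)$ with rows $I$ and columns $J$. Computing the trace in
$\Lambda^r\C^n$ gives
\begin{equation}\label{eq:trace}
\sigma_r(\rho_s(\gamma_N))=\sum_{I_1,\ldots,I_{n-1}}\ \prod_{k=1}^{n-1}
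e^{\langle\xi_{k,N},w_{I_k}(s)\rangle}\,g_{I_k,I_{k+1}}(s),
\end{equation}
where the $I_k$ run through the subsets with $r$ elements, and $I_n=I_1$.

\smallskip
\emph{Rescaling.} We evaluate \eqref{eq:trace} at $s/N$. All the estimates
below are uniform for $s$ in a compact subset of $\C^{n-1}$. Taylor's formula
gives
\begin{equation}\label{eq:taylor}
\langle\xi_{k,N},w_I(s/N)\rangle=\langle\xi_{k,N},w_I(0)\rangle
+\langle\theta_k,dw_I(0)\,s\rangle+O(1/N).
\end{equation}
In particular the real part of this quantity is
$N\langle\theta_k,a_I\rangle+O(1)$. Put
$$P_{r,N}(s)=\prod_{k=1}^{n-1}e^{\langle\xi_{k,N},w_{I_{k,r}}(s/N)\rangle}.$$
As the maxima above are positive, $|P_{r,N}(s)|$ tends to infinity.

After division by $P_{r,N}(s)$, a term of \eqref{eq:trace} is exponentially
small in $N$, unless each $I_k$ maximizes $\langle\theta_k,a_I\rangle$.
Exactly two terms remain. In the first, $I_k=I_{k,r}$ for all $k$. The second
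is obtained from the first by replacing $I_{r,r}$ with $I'_r$. Let $A_r$ and
$B_r$ be the corresponding products of minors at $s=0$. They do not depend on
$N$, and are nonzero by (G3). Since $w_{I'_r}-w_{I_{r,r}}=w_r-w_n$, equations
\eqref{eq:slice} and \eqref{eq:taylor} give
\begin{equation}\label{eq:limit}
\frac{\sigma_r(\rho_{s/N}(\gamma_N))}{P_{r,N}(s)}
=A_r+B_r\,\zeta_{r,N}\,e^{s_r}+O(1/N),
\end{equation}
where $\zeta_{r,N}=\exp\langle\xi_{r,N},w_r(0)-w_n(0)\rangle$. Here we used
that
$$\log|\zeta_{r,N}|=\langle\xi_{r,N}-N\theta_r,a_r-a_n\rangle$$
is bounded. For the same reason we may pass to a subsequence along which each
$\zeta_{r,N}$ converges to some $\zeta_r\in\C^*$.

\smallskip
\emph{Solving the equations.} Along this subsequence, the holomorphic maps
$$F_N(s)=\left(\frac{\sigma_r(\rho_{s/N}(\gamma_N))-c_r}{P_{r,N}(s)}
\right)_{1\leq r\leq n-1}$$
converge, uniformly on compact subsets of $\C^{n-1}$, to
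$$F(s)=\big(A_r+B_r\zeta_re^{s_r}\big)_{1\leq r\leq n-1}.$$
As $A_r$, $B_r$ and $\zeta_r$ are nonzero, $F$ has a zero $s^*$. Its Jacobian
matrix there is $\mathrm{diag}(-A_r)$, which is invertible. By Rouch\'e's
theorem for holomorphic maps, for large $N$ the map $F_N$ has a zero $s^{(N)}$
in a fixed ball around $s^*$. At the points $z(s^{(N)}/N)$, which converge to
$z_0$, we have $\sigma^{\gamma_N}=c$. Finally $\gamma_N\neq1$ for large $N$:
by \eqref{eq:limit}, the trace of $\rho_{s/N}(\gamma_N)$ tends to infinity
whenever $A_1+B_1\zeta_1e^{s_1}\neq0$.
\end{proof}

\subsection{Proof of the generic density}

We finish the proof of theorem \ref{th:dense}. Assertion (1) follows from
lemma \ref{l:gen} and proposition \ref{p:key}, since $Y^\circ$ is dense in
$Y$. In particular, if $A\in\SL(n,\C)$ has distinct eigenvalues, the classes
whose image contains a conjugate of $A$ are dense in $Y$. Taking $A$ of finite
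order gives (3), because $\Gamma$ is torsion free.

For (2), let $\Omega\subset Y^\circ$ be the set where $\Ad\circ\rho$ is
irreducible on $\mathfrak{sl}(n,\C)$ and $\tr\Ad\rho(l)\notin\R$. The first
condition is Zariski open, and is satisfied somewhere by lemma \ref{l:gen}.
The holomorphic function
$\tr\Ad\rho(l)=\sigma_1(\rho(l))\,\sigma_{n-1}(\rho(l))-1$ is not constant. So
$\Omega$ is open and dense in $Y$.

Take now for $A$ a unitary matrix of infinite order with distinct eigenvalues.
The classes $[\rho]\in\Omega$ whose image contains a conjugate of $A$ are
dense in $Y$. For such a class, $\rho(\Gamma)$ is not discrete, so its closure
has a nonzero real Lie algebra $\mathfrak k$. The complex subspaces
$\mathfrak k+i\mathfrak k$ and $\mathfrak k\cap i\mathfrak k$ are invariant
under $\Ad\rho(\Gamma)$. So the first is $\mathfrak{sl}(n,\C)$, and the second
is $0$ or $\mathfrak{sl}(n,\C)$. If it were $0$, a real basis of $\mathfrak k$
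would be a complex basis of $\mathfrak{sl}(n,\C)$ in which $\Ad\rho(l)$ has a
real matrix, contrary to the definition of $\Omega$. Hence
$\mathfrak k=\mathfrak{sl}(n,\C)$ and $\rho(\Gamma)$ is dense.

It remains to recall why having dense image is an open condition. By
\cite[Theorem 2.1]{BG}, there is an open neighbourhood of the identity in
$\SL(n,\C)$ such that finitely many of its elements generate a dense subgroup
as soon as their logarithms generate the real Lie algebra. If $\rho$ has dense
image, it is irreducible, and it sends some $\gamma_1,\ldots,\gamma_k$ to
elements of this neighbourhood whose logarithms form a real basis of
$\mathfrak{sl}(n,\C)$. The same is then true for nearby representations.
Theorem \ref{th:dense} is proved.

\section{Example: the figure eight knot complement}

Let $M$ be the figure eight knot complement and $n=3$. By Heusener, Mu\~noz
and Porti \cite{HMP}, all the components of $\chi$ have dimension $2$, and
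three of them contain irreducible representations. One is the geometric
component $V_0$. The representations of the two others, $V_1$ and $V_2$,
factor through the Dehn fillings of slopes $\pm3$.

\begin{itemize}
\item On $V_0$, the set $\cD$ is a real hypersurface near $[\rho_\geom]$, and
the discrete representations are nowhere dense, by theorem \ref{th:codim} and
corollary \ref{cor}.

\item On $V_1$ and on $V_2$ a peripheral element is killed, as in case (a),
and generic density can then fail. Indeed, the fillings are Seifert fibred and
their groups surject onto the $(3,3,4)$ triangle group. The composition of the
Fuchsian representation of this group with $r_3$ has a two dimensional
deformation space \cite{CG}, which gives one of the components $V_1$, $V_2$.
This representation is Anosov, so all its small deformations in $\SL(3,\C)$
are discrete \cite{GW}.
\end{itemize}

For this manifold, Guilloux \cite[Section 4]{Gu} found by computation a
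locally rigid representation around which the $a_j$ stay collinear, and
observed that a peripheral relation persists there. Theorem \ref{th:dense}
shows that, at any admissible representation, the first phenomenon forces the
second.

Two questions are left open. We do not know whether a peripheral relation
satisfied by a discrete admissible $\rho_0$ must persist on its component,
which is the other half of Guilloux's suggestion. And corollary \ref{cor} is a
topological statement: it does not decide whether the discrete representations
have measure zero in $Y_\geom$, nor whether $[\rho_\geom]$ is isolated among
the discrete and faithful ones.

\end{document}
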